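\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\usepackage[round]{natbib}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Recovery of local martingales from finitely many final values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonnegative local martingale is known to be determined by its final value and its global maximum. We show that no sign condition is needed if the maximum is replaced by finitely many other monotone functionals. There is a universal number $n$ such that every convergent continuous local martingale is determined by its starting point and the first $n$ Fourier coefficients of its occupation measure. No integrability is assumed. The source of this fact is a version of Doob's inequality in $L^0$, valid for all local martingales with bounded jumps. With unbounded jumps, even the complete list of steps taken by the process is insufficient. We also recover the local times of an arbitrary continuous semimartingale from their final values, and we characterize the sets of levels at which final local times determine every continuous local martingale.
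\end{abstract}

\section{Introduction}

Let $W$ be a Brownian motion, and let $M$ follow $W$ until it first returns to zero after visiting $\{-1,1\}$. Then $M$ is a continuous local martingale with the same initial and final values as the zero process. Thus a local martingale, unlike a uniformly integrable martingale, is not determined by its final value. \citet{L:18} discovered that in the nonnegative case one more random variable is enough: the pair $(M_\infty,\sup_tM_t)$ determines $M$. The sign matters here. Let $M'$ stay at zero while $M$ performs the loop above, and afterwards let both processes follow $W$ until it has set a new record in each direction. Then $M$ and $M'$ are different, but they have the same initial value, final value, maximum, and minimum. Whatever the extremes knew about the loop has been overwritten.

This paper is about final values that cannot be overwritten. It turns out that finitely many of them suffice, and that the same ones work for every process. There is a universal integer $n$ such that any two convergent continuous local martingales with $M_0=M'_0$ satisfy
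\begin{equation}\label{intro}
\int_0^\infty e^{ikM_t}d\qv{M}_t=\int_0^\infty e^{ikM'_t}d\qv{M'}_t\ \text{ a.s.\ for }k=1,\ldots,n
\quad\Longrightarrow\quad M=M'
\end{equation}
(Corollary~\ref{C:cont}). Our main result, Theorem~\ref{T:main}, is quantitative and allows bounded jumps. It bounds $\sup_t|M_t-M'_t|$ in probability in terms of finitely many final values, with universal constants and without any moment assumption. Trigonometric weights are not special: every family of continuous periodic weights with dense span has a finite subfamily that does the job (Corollary~\ref{C:dense}). The bound on the jumps, on the other hand, cannot be removed (Proposition~\ref{P:jumps}).

Local times behave differently from their smoothed versions. We give a formula that recovers the local time processes of any continuous semimartingale from their final values (Proposition~\ref{P:LT} and Corollary~\ref{C:semi}). We then show that the final value of $M$, together with its final local times at a set of levels $\Lambda$, determines every continuous local martingale if and only if the accumulation points of $\Lambda$ are unbounded in both directions (Theorem~\ref{T:levels}). In particular, the local times at all the integers do not suffice, although finitely many Fourier coefficients do.

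As in \citet{L:18}, recovery refers to random variables on a given filtered probability space. The path is not a deterministic function of the data; see \citet{WY:98} for the law of Brownian motion given its local times. The method, however, has to be different. Larsson recovers a monotone process by taking conditional infima of its final value, and this requires that the process never be sure to increase by a known amount. Occupation integrals violate this requirement already for Brownian motion stopped at time one. We use transience instead. The discrepancy between $M$ and $M'$ is recorded by a vector-valued local martingale, and we prove that this process spreads over many directions, however $M$ and $M'$ are correlated and however their clocks run. Like Brownian motion in three dimensions, it then cannot be sure to come back to the origin.

For nonnegative local martingales with continuous running maximum, recovery also follows from results of \citet{ELY:97} and \citet{NY:06}, as explained in \citet{L:18}. We know of no earlier result that dispenses with both positivity and integrability. The idea that a suitable vector of transforms obeys maximal inequalities below $L^1$ goes back to \citet{SW:60}; see \citet{J:77} for martingale transforms and \citet{B:77} for stopped Brownian motion. In the opposite direction, \citet{BCK:95} and \citet{K:07,K:15} steer two Brownian motions in one filtration so that they meet together with their time integrals, L\'evy areas, or local times at zero. Our construction in Section~\ref{S:levels} borrows their device of alternating between synchronous and other phases.

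We proceed as follows. Section~\ref{S:max} proves a maximal inequality for local martingales that spread over many directions. Section~\ref{S:finite} contains the main estimate and the recovery theorem. Local times are treated in Section~\ref{S:LT}, and unbounded jumps in Section~\ref{S:jumps}.

\subsection{Notation and conventions}

All processes live on a filtered probability space satisfying the usual conditions. Local martingales are c\`adl\`ag, and their initial values need not be integrable. A process is {\em convergent} if it has a finite limit at infinity almost surely; a finite time horizon is covered by stopping. A local martingale $M$ with bounded jumps has a predictable quadratic variation $\qv M$, and it is convergent if and only if $\qv M_\infty<\infty$. In that case stochastic integrals of bounded predictable processes converge as well. We say that the members of a class of processes are {\em determined} by certain random variables if two members, on the same filtered space, are indistinguishable whenever these variables agree almost surely. We identify $\C$ with $\R^2$. Periodic means $2\pi$-periodic.

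\section{A maximal inequality in $L^0$}\label{S:max}

Doob's inequality fails for general local martingales because they can leave the origin and return to it with certainty. The following property rules this out.

\begin{definition}\label{D:spread}
Let $K\ge1$. A convergent $\R^N$-valued local martingale $Z$ with jumps bounded by one is {\em $K$-spread} if
\begin{equation}\label{eq:spread}
\E\big[\qv{v\cdot Z}_\tau-\qv{v\cdot Z}_\sigma\mid\Fcal_\sigma\big]
\le\frac1{40}\,\E\big[\tr\qv Z_\tau-\tr\qv Z_\sigma\mid\Fcal_\sigma\big]+K
\end{equation}
for all stopping times $\sigma\le\tau$ and all unit vectors $v\in\R^N$.
\end{definition}

Where the right-hand side is finite, \eqref{eq:spread} is a bound on the top eigenvalue of an $\Fcal_\sigma$-measurable matrix. It therefore also holds for $\Fcal_\sigma$-measurable $v$. The additive constant is essential for us: the continuous processes in Section~\ref{S:finite} have instantaneous covariance of rank at most two, and they spread only over long stretches.

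\begin{lemma}\label{L:taylor}
Let $z\in\R^N$, $R=|z|>0$, $v=z/R$, and $|h|\le R/10$. Then
\[
\frac1{|z+h|}\le\frac1R-\frac{v\cdot h}{R^2}+\frac{5(v\cdot h)^2-|h|^2/4}{R^3}.
\]
\end{lemma}

\begin{proof}
The second order Taylor remainder is $\frac12|y|^{-3}(3(\hat y\cdot h)^2-|h|^2)$ for some $y$ between $z$ and $z+h$, where $\hat y=y/|y|$. Since $|\hat y-v|\le1/5$, we have
\[
3(\hat y\cdot h)^2-|h|^2\le6(v\cdot h)^2-\tfrac{19}{25}|h|^2.
\]
It remains to use $0.75\le R^3|y|^{-3}\le1.38$.
\end{proof}

\begin{theorem}[Maximal inequality]\label{T:max}
If $Z$ is $K$-spread, then
\begin{align}
\P\big(\sup_t|Z_t|>4r\big)&\le2\,\P(|Z_\infty|\ge r), && r\ge65\sqrt K,\label{eq:max1}\\
\P\big(\sup_t|Z_t|>\varepsilon\big)&\le CK\varepsilon^{-2}\,\E[1\wedge|Z_\infty|^2], &&0<\varepsilon\le1,\label{eq:max2}
\end{align}
where $C$ is a universal constant. In particular, $Z_\infty=0$ implies $Z=0$.
\end{theorem}

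\begin{proof}
Fix $r\ge65\sqrt K$ and let $\sigma_0=\inf\{t\colon|Z_t|\ge4r\}$. If $\sigma_j<\infty$ and $|Z_{\sigma_j}|\ge2r$, set
\[
\sigma_{j+1}=\inf\{t>\sigma_j\colon|Z_t-Z_{\sigma_j}|\ge|Z_{\sigma_j}|/20\},
\]
and otherwise set $\sigma_{j+1}=\sigma_j$. We claim that $V_j=|Z_{\sigma_j}|^{-1}\mathbf 1_{\{\sigma_j<\infty\}}$ is a supermartingale for the filtration $(\Fcal_{\sigma_j})$.

It suffices to work on the event where $\sigma_j<\infty$ and $R=|Z_{\sigma_j}|\ge2r$. Between $\sigma_j$ and $\sigma_{j+1}$ the process stays within $R/20+1\le R/10$ of $Z_{\sigma_j}$. Hence $h=Z_{\sigma_{j+1}}-Z_{\sigma_j}$ has conditional mean zero, and its conditional second moments are the quantities in \eqref{eq:spread}. With $p=\P(\sigma_{j+1}<\infty\mid\Fcal_{\sigma_j})$ we have $\E[|h|^2\mid\Fcal_{\sigma_j}]\ge pR^2/400$. Lemma~\ref{L:taylor} and \eqref{eq:spread} give
\[
\E\big[|Z_{\sigma_{j+1}}|^{-1}\mid\Fcal_{\sigma_j}\big]
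\le\frac1R+\frac{5K-\E[|h|^2\mid\Fcal_{\sigma_j}]/8}{R^3}
\le\frac1R\Big(1+\frac{5K}{R^2}-\frac p{3200}\Big).
\]
On $\{\sigma_{j+1}=\infty\}$ we have $|Z_\infty|^{-1}\ge1/(2R)$. Since $R^2\ge16000K$, it follows that
\[
\E[V_{j+1}\mid\Fcal_{\sigma_j}]\le\frac1R\Big(1+\frac1{3200}-\frac p{3200}-\frac{1-p}2\Big)\le\frac1R=V_j,
\]
which proves the claim.

A convergent c\`adl\`ag path makes only finitely many successive moves of size at least $r/10$. The sequence $\sigma_j$ is therefore eventually constant, equal to $\sigma_*$ say. On $\{\sigma_*<\infty\}$ we have $|Z_{\sigma_*}|<2r$, so Fatou's lemma yields
\[
\P(\sigma_*<\infty)\le2r\,\E[V_0]\le\tfrac12\P(\sigma_0<\infty).
\]
On $\{\sigma_0<\infty,\,\sigma_*=\infty\}$ we have $|Z_\infty|\ge\frac{19}{20}\cdot2r\ge r$. Consequently
\begin{equation}\label{eq:max3}
\P(\sigma_0<\infty)\le2\,\P(|Z_\infty|\ge r),
\end{equation}
which implies \eqref{eq:max1}.

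Now take $r=65\sqrt K$. The stopped process $Z^{\sigma_0}\mathbf 1_{\{\sigma_0>0\}}$ is a martingale bounded by $4r+1$. By Doob's inequality,
\[
\P\big(\sup_t|Z_t|>\varepsilon\big)\le\P(\sigma_0<\infty)+\varepsilon^{-2}\Big((4r+1)^2\,\P(\sigma_0<\infty)+16r^2\,\E[1\wedge|Z_\infty|^2]\Big).
\]
Together with \eqref{eq:max3} this gives \eqref{eq:max2}.
\end{proof}

\section{Recovery from finitely many final values}\label{S:finite}

In this section $n\ge2$ is an integer, $\delta\in(0,1]$, and $M$ and $M'$ are convergent local martingales with jumps bounded by $\delta$. Nothing is assumed about their joint law. The letter $C$ denotes universal constants and $C_n$ denotes constants that depend only on $n$. Both may change from line to line.

\subsection{Estimates for a pair of local martingales}

Put $A=\qv M+\qv{M'}$. Fix stopping times $\sigma\le\tau$ such that $A_\tau-A_\sigma$ is bounded, and an event $F\in\Fcal_\sigma$ of positive probability. For a quadratic form $q=q_1(x,y)a^2+2q_2(x,y)ab+q_3(x,y)b^2$ with bounded measurable coefficients, define
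\[
I[q]=\E\Big[\int_{(\sigma,\tau]}q_1\,d\qv M+2q_2\,d\qv{M,M'}+q_3\,d\qv{M'}\ \Big|\ F\Big],
\]
where the coefficients are evaluated at $(M_-,M'_-)$. Thus $(x,y)$ stands for the positions of the two processes and $(a,b)$ for their increments. The map $I$ is linear, and $q\ge0$ implies $I[q]\ge0$. We abbreviate
\[
u=x-y,\qquad c=a-b.
\]

Let $\|u\|$ be the distance from $u$ to $2\pi\Z$, and let $J=\{u\colon\|u\|\le1/n\}$. Fix a smooth even function $\psi$, nondecreasing on $\R_+$, with $\psi(t)=t^2$ for $|t|\le1/2$ and $\psi(t)=1$ for $|t|\ge1$. Then $w(u)=\psi(n\|u\|)$ is smooth and periodic, equals one outside $J$, and satisfies
\begin{equation}\label{eq:w}
C^{-1}w\le1\wedge n^2\|u\|^2\le Cw,\qquad|w'|\le Cn\sqrt w\,\mathbf 1_J,\qquad|w''|\le Cn^2\mathbf 1_J.
\end{equation}
The basic quantity is
\[
\Gamma=I\big[w(u)(a^2+b^2)+c^2\big].
\]
Periods during which $M$ and $M'$ coincide contribute nothing to $\Gamma$. This is why our estimates must be expressed through $\Gamma$ and not through $A$. We write $\Ecal$ for any error term of the form $C_n(1+\delta\Gamma)$.

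\begin{lemma}\label{L:ito}
Let $G$ and $H$ be smooth periodic functions which, along with their first three derivatives, are bounded by $C_n$. Put $\chi(x,y)=G(x-y)+w(x-y)H(x)$ and $\chi''=\chi_{xx}a^2+2\chi_{xy}ab+\chi_{yy}b^2$. Then $|I[\chi'']|\le\Ecal$.
\end{lemma}

\begin{proof}
By It\^o's formula, the expected increment of $\chi(M,M')$ over $(\sigma,\tau]$ equals $\frac12I[\chi'']$ plus the expected sum of the third order Taylor remainders at the jumps. The increment is bounded by $C_n$. For a jump $(a,b)$ from $(x,y)$, the third derivative of $s\mapsto\chi(x+sa,y+sb)$ is bounded by
\[
C_n\big(|c|^3+c^2|a|+|w'(u+sc)|\,|c|\,a^2+w(u+sc)|a|^3\big).
\]
By \eqref{eq:w} we have $|w'|\le Cn\sqrt w$, and hence $\sqrt{w(u+sc)}\le\sqrt{w(u)}+Cn|c|$ for $s\in[0,1]$. Since $|a|,|b|\le\delta\le1$, the remainder is at most $C_n\delta(w(u)a^2+c^2)$. The expected sum of these terms is at most $C_n\delta\Gamma$.
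\end{proof}

The next lemma shows that relative motion of $M$ and $M'$ is felt by a positive fraction of the frequencies $1,\ldots,n$.

\begin{lemma}\label{L:trace}
Let $T=I\big[\sum_{k=1}^n|e^{ikx}a-e^{iky}b|^2\big]$. Then
\[
I[\mathbf 1_J(u)c^2]\le\frac2n\Gamma+\Ecal\qquad\text{and}\qquad n\Gamma\le CT+\Ecal.
\]
\end{lemma}

\begin{proof}
Let $g$ be a smooth periodic function depending only on $n$, with mean $\bar g$ over a period. Lemma~\ref{L:ito} with $G''=g-\bar g$ and $H=0$ gives
\begin{equation}\label{eq:avg}
\big|I[g(u)c^2]-\bar g\,I[c^2]\big|\le\Ecal.
\end{equation}
The function $g(u)=2-2\psi(n\|u\|/2)$ dominates $\mathbf 1_J$ and has mean at most $2/n$. This proves the first inequality.

For the second, let $\rho(u)=\frac1n\sum_{k=1}^n(1-\cos ku)$, which has mean one. Expanding the squares gives
\[
\sum_{k=1}^n|e^{ikx}a-e^{iky}b|^2=n(1-\rho(u))c^2+n\rho(u)(a^2+b^2).
\]
Write $P=I[\rho(u)(a^2+b^2)]$. Then \eqref{eq:avg} yields $nP\le T+\Ecal$. It also yields $I[c^2]\le I[\rho(u)c^2]+\Ecal\le2P+\Ecal$.

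It remains to check that $w\le C\rho$, for then $\Gamma\le CP+\Ecal$. If $|u|\le\pi/n$, the bound $1-\cos t\ge2t^2/\pi^2$ on $[-\pi,\pi]$ gives $\rho(u)\ge2n^2u^2/(3\pi^2)$. If $\pi/n\le|u|\le\pi$, then $\sum_{k=1}^n\cos ku\le1/(2|\sin(u/2)|)\le n/2$, so that $\rho(u)\ge1/2$.
\end{proof}

We come to the central estimate. It says that the two processes cannot arrange to be apart only while they are in a small set. The reason is that separating and rejoining requires $M-M'$ to move, and by Lemma~\ref{L:trace} only a fraction of order $1/n$ of that motion takes place in $J$.

\begin{lemma}\label{L:occ}
Let $h$ be a nonnegative trigonometric polynomial of degree at most $2n$ and mean at most one. Then
\[
I\big[w(u)(h(x)a^2+h(y)b^2)\big]\le C\sqrt n\,\Gamma+\Ecal.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the first term. Let $\omega=n^{-1/2}$ and
\[
H(x)=\int_{-\omega}^\omega h(x+s)\frac{(\omega-|s|)^2}{4\omega}\,ds.
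\]
Then $H''=h_\omega-h$, where $h_\omega(x)$ is the average of $h$ over $[x-\omega,x+\omega]$. Since the integral of $h$ over a period is at most $2\pi$, we have $|H|\le C\omega$, $|H'|\le C$, and $h_\omega\le C/\omega$. The Fourier coefficients of $h$ are bounded by one, so Lemma~\ref{L:ito} applies to $\chi(x,y)=w(x-y)H(x)$. Here
\[
\chi''=w(u)(h_\omega(x)-h(x))a^2+2w'(u)H'(x)ac+w''(u)H(x)c^2.
\]
By \eqref{eq:w}, the middle term is at most
\[
Cn\sqrt{w(u)}\,\mathbf 1_J(u)|ac|\le C\omega^{-1}w(u)a^2+C\omega n^2\mathbf 1_J(u)c^2.
\]
Therefore
\[
w(u)h(x)a^2\le-\chi''+C\omega^{-1}w(u)a^2+C\omega n^2\mathbf 1_J(u)c^2.
\]
Applying $I$ and using Lemmas~\ref{L:ito} and~\ref{L:trace} gives the bound $C(\omega^{-1}+\omega n)\Gamma+\Ecal$.
\end{proof}

\begin{proposition}\label{P:spread}
There are universal constants $n$, $\delta$, and $K$ with the following property. Let $g_1,\ldots,g_n$ be complex-valued periodic $C^1$ functions with
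\begin{equation}\label{eq:g}
|g_k(x)-e^{ikx}|+|g_k'(x)-ike^{ikx}|\le1/n,\qquad x\in\R,
\end{equation}
and define
\[
Z^0=M-M',\qquad Z^k=\int g_k(M_-)\,dM-\int g_k(M'_-)\,dM',\quad k=1,\ldots,n.
\]
Then both $(Z^0,Z^1,\ldots,Z^n)$ and $(Z^1,\ldots,Z^n)$ are $K$-spread.
\end{proposition}

\begin{proof}
Let $Z=(Z^0,\ldots,Z^n)$ and let $v=(v_0,\ldots,v_n)\in\R\times\C^n$ be a unit vector. Let $S$ and $T$ be the expected increments over $(\sigma,\tau]$, given $F$, of $\qv{v\cdot Z}$ and of $\tr\qv{(Z^1,\ldots,Z^n)}$.

Suppose first that $g_k(x)=e^{ikx}$. Then $T$ is as in Lemma~\ref{L:trace}, and
\[
S=I\big[(f(x)a-f(y)b)^2\big],\qquad f(x)=v_0+\sum_{k=1}^n{\rm Re}(\bar v_ke^{ikx}).
\]
We have $f^2\le n+1$, and the mean of $(f^{(j)})^2$ is at most $n^{2j}$. Hence
\[
h=\frac13\sum_{j\ge0}\frac{(f^{(j)})^2}{n^{2j}\,j!}
\]
satisfies the assumptions of Lemma~\ref{L:occ}. If $u\notin J$, then $w(u)=1$ and
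\[
(f(x)a-f(y)b)^2\le6w(u)\big(h(x)a^2+h(y)b^2\big).
\]
If $u\in J$, we expand $f$ in its Taylor series at $x$ and use the Cauchy--Schwarz inequality to get
\[
(f(x)-f(y))^2\le3h(x)\sum_{j\ge1}\frac{(n\|u\|)^{2j}}{j!}\le Cw(u)h(x).
\]
Since $f(x)a-f(y)b=(f(x)-f(y))a+f(y)c$, in both cases
\[
(f(x)a-f(y)b)^2\le Cw(u)\big(h(x)a^2+h(y)b^2\big)+Cn\mathbf 1_J(u)c^2.
\]
Lemmas~\ref{L:trace} and~\ref{L:occ} now give
\begin{equation}\label{eq:ST}
S\le C\sqrt n\,\Gamma+\Ecal,\qquad n\Gamma\le CT+C\Gamma+\Ecal.
\end{equation}

For general $g_k$, put $r_k(x)=g_k(x)-e^{ikx}$. By \eqref{eq:g} and \eqref{eq:w},
\[
\sum_{k=1}^n|r_k(x)a-r_k(y)b|^2\le\frac2n(\|u\|^2a^2+c^2)\le C(w(u)a^2+c^2).
\]
Thus passing from $e^{ikx}$ to $g_k$ changes $\sqrt S$ and $\sqrt T$ by at most $C\sqrt\Gamma$, and \eqref{eq:ST} remains valid.

Suppose $\delta$ is so small, depending on $n$, that the error terms in \eqref{eq:ST} are at most $C_n+\Gamma$ and that the jumps of $Z$ are bounded by one. Since $\Gamma<\infty$, for all $n$ beyond a universal threshold \eqref{eq:ST} implies $\Gamma\le CT/n+C_n$. Hence
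\[
S\le Cn^{-1/2}\,T+C_n.
\]
Fix $n$ with $Cn^{-1/2}\le1/40$, then fix $\delta$, and let $K=C_n\vee1$. Since $F\in\Fcal_\sigma$ was arbitrary, \eqref{eq:spread} holds for both processes whenever $A_\tau-A_\sigma$ is bounded. For general $\tau$, apply this to $\tau\wedge\inf\{t\ge\sigma\colon A_t-A_\sigma\ge m\}$ and let $m\to\infty$.
\end{proof}

\begin{remark}
Bounding $|f(x)-f(y)|$ by $|x-y|$ times an integrable function, and then invoking an occupation estimate, is a known technique for proving pathwise uniqueness; see for instance \citet{CJ:18}. What is needed here in addition is the weight $w(u)$ in Lemma~\ref{L:occ}, which discards the time the two processes spend together.
\end{remark}

\subsection{The recovery theorem}

From now on $n$ and $\delta$ are the constants of Proposition~\ref{P:spread}. For a local martingale $M$ with bounded jumps, write
\[
Y(M)=\Big(M,\ \int e^{iM_-}dM,\ \ldots,\ \int e^{inM_-}dM\Big).
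\]

\begin{theorem}[Recovery of local martingales]\label{T:main}
There is a universal constant $C$ such that the following holds. Let $M$ and $M'$ be convergent local martingales with jumps bounded by $\delta$, and put $\xi=|Y_\infty(M)-Y_\infty(M')|$. Then
\begin{align*}
\P\big(\sup_t|M_t-M'_t|>\varepsilon\big)&\le C\varepsilon^{-2}\,\E[1\wedge\xi^2],&&0<\varepsilon\le1,\\
\P\big(\sup_t|M_t-M'_t|>4r\big)&\le2\,\P(\xi\ge r),&&r\ge C.
\end{align*}
In particular, $M$ is determined by $Y_\infty(M)$.
\end{theorem}

In economic terms, the components of $Y_\infty(M)$ are the final price and the final gains of $2n$ trading strategies that are fixed in advance. A doubling strategy can produce any desired final value in one of these accounts. The theorem says that it cannot control all of them at once.

The theorem also tells us how to reconstruct $M$. Minimize $\E[1\wedge|Y_\infty(N)-Y_\infty(M)|^2]$ over bounded martingales $N$ with jumps bounded by $\delta$. The infimum is zero, as one sees by localizing $M$, and every minimizing sequence converges to $M$ uniformly in probability.

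\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:spread}, the process $Z=Y(M)-Y(M')$ is $K$-spread for a universal $K$. Apply Theorem~\ref{T:max} and note that $|M-M'|\le|Z|$.
\end{proof}

The data can be taken to be final values of monotone processes. For a convex $C^2$ function $\varphi$, It\^o's formula shows that
\[
U^\varphi_t=\varphi(M_t)-\varphi(M_0)-\int_0^t\varphi'(M_{s-})\,dM_s
\]
is nondecreasing. If $M$ is continuous, it equals $\frac12\int_0^t\varphi''(M_s)d\qv M_s$.

\begin{corollary}\label{C:monotone}
For every $\beta<\infty$ there are $2n+1$ smooth convex functions $\varphi_j$ such that every convergent local martingale with jumps bounded by $\beta$ is determined by $M_0$, $M_\infty$, and the final values $U^{\varphi_j}_\infty$.
\end{corollary}

\begin{proof}
By scaling we may take $\beta=\delta$. Use the functions $x^2$, $x^2+k^{-2}\cos kx$, and $x^2+k^{-2}\sin kx$ for $k=1,\ldots,n$. The data determine each $\int_0^\infty\varphi_j'(M_-)dM$, and hence $Y_\infty(M)$.
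\end{proof}

This covers discrete time martingales with bounded increments, and it extends to $\R^d$-valued processes coordinate by coordinate. For continuous processes one does not even need $M_\infty$, which gives \eqref{intro}.

\begin{corollary}\label{C:cont}
Every convergent continuous local martingale $M$ is determined by $M_0$ and the random variables $\int_0^\infty e^{ikM_t}d\qv M_t$, $k=1,\ldots,n$.
\end{corollary}

\begin{proof}
Suppose $M$ and $M'$ have the same data. Put $D=M-M'$, and let $Z^k$ be as in Proposition~\ref{P:spread} with $g_k(x)=e^{ikx}$. It\^o's formula gives
\[
Z^k_\infty=\frac{e^{ikM_\infty}-e^{ikM'_\infty}}{ik},\qquad k=1,\ldots,n.
\]
These variables are bounded, so \eqref{eq:max1} applied to $(Z^1,\ldots,Z^n)$ shows that $Z^1$ is a bounded process. Next, $d\tr\qv{Z^1}=\cos D\,d\qv D+(1-\cos D)\,dA$. It follows that
\[
|Z^1|^2-2(1-\cos D)-\int(1-\cos D)\,dA
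\]
is a local martingale starting from zero. The first two terms are bounded and cancel at infinity. Localization and monotone convergence yield $\int_0^\infty(1-\cos D)\,dA=0$. Now $d\qv D\le2\,dA$, and $d\qv D$ does not charge $\{D\in2\pi\Z\}$ by the occupation times formula. Hence $\qv D=0$ and $D=0$.
\end{proof}

\begin{corollary}\label{C:dense}
Let $\mathcal P$ be a family of continuous periodic functions whose span is uniformly dense among all such functions. Then there are finitely many $p_1,\ldots,p_m\in\mathcal P$ such that every convergent continuous local martingale is determined by $M_0$, $M_\infty$, $\qv M_\infty$, and $\int_0^\infty p_j(M_t)d\qv M_t$, $j=1,\ldots,m$.
\end{corollary}

\begin{proof}
For $k=1,\ldots,n$, choose a complex linear combination $q_k$ of constants and members of $\mathcal P$ that has mean zero and is uniformly close to $ike^{ikx}$. Its primitive $g_k$ with mean zero then satisfies \eqref{eq:g}. If $G_k'=g_k$, we have
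\[
\int_0^\infty g_k(M)\,dM=G_k(M_\infty)-G_k(M_0)-\frac12\int_0^\infty q_k(M)\,d\qv M.
\]
Thus $Z_\infty=0$ in Proposition~\ref{P:spread} whenever $M$ and $M'$ have the same data, and Theorem~\ref{T:max} applies.
\end{proof}

\begin{remark}
Our proof gives a very large value of $n$. We do not know the smallest number of functionals for which these results hold.
\end{remark}

\section{Local times}\label{S:LT}

For a continuous martingale, the local time at a single level is the conditional infimum of its final value; see \citet[Proposition~4.3]{L:18}. That proposition is stated for local martingales, but the martingale property is needed: the process in Example~3.9 of the same paper is a continuous local martingale whose local time at zero is sure to reach one. In this section we determine what takes the place of this result in general.

We use standard facts about local times from \citet[Chapter~VI]{RY:99}. The local time $L^x_t$ of a continuous semimartingale is normalized as in Tanaka's formula. It is continuous in $t$ and c\`adl\`ag in $x$, and it is jointly continuous for local martingales.

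\subsection{Recovery of local times}

Let $X=X_0+M+B$ be a continuous semimartingale with local martingale part $M$, and assume $\qv M_\infty+\int_0^\infty|dB|<\infty$. Then $X$ is a semimartingale on $[0,\infty]$, so the facts above apply up to and including $t=\infty$. Fix levels $x_j$ that decrease strictly to $x$. Put $I_j=(x_{j+1},x_j]$, $d_j=x_j-x_{j+1}$, and
\[
\xi_j=\frac{L^{x_{j+1}}_\infty-L^{x_j}_\infty}{2\sqrt{d_j}}.
\]
The quadratic variation of local time in the space variable is a classical object; see \citet{BY:81}. The idea of the next result is that the fluctuations $\xi_j$ created before time $t$ are exactly the part that can be predicted at time $t$.

\begin{proposition}\label{P:LT}
Assume that
\begin{equation}\label{eq:drift}
d_j^{-1/2}\int_0^\infty\mathbf 1_{I_j}(X)\,|dB|\to0\quad\text{a.s.},
\end{equation}
which is automatic if $X$ is a local martingale. Then $L^x_\infty-L^x_t$ is the smallest random variable that arises as a limit in probability
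\[
\lim_{m\to\infty}\frac1m\sum_{j=1}^m(\xi_j-c_j)^2
\]
with $\Fcal_t$-measurable $c_1,c_2,\ldots$ In particular, the process $L^x$ is determined by $(L^{x_j}_\infty)_{j\ge1}$.
\end{proposition}

\begin{proof}
Write $\|\gamma\|_m^2=\frac1m\sum_{j\le m}\gamma_j^2$ for a sequence $\gamma$, and let $N^j=-d_j^{-1/2}\int\mathbf 1_{I_j}(X)\,dM$. Apply Tanaka's formula to $(X-x_{j+1})^+-(X-x_j)^+$, which takes values in $[0,d_j]$. In view of \eqref{eq:drift}, this gives $\xi_j-N^j_\infty\to0$ almost surely. We may therefore replace $\xi_j$ by $N^j_\infty$.

The $N^j$ are orthogonal because the $I_j$ are disjoint. Moreover, $\qv{N^j}_s=d_j^{-1}\int_{I_j}L^y_s\,dy$ tends to $L^x_s$ and is bounded by $L^*=\sup_yL^y_\infty<\infty$. Let $\tilde N^j=N^j-N^j_{\cdot\wedge t}$. By It\^o's formula,
\[
\|\tilde N\|_m^2-\frac1m\sum_{j\le m}\qv{\tilde N^j}=\frac2m\sum_{j\le m}\int\tilde N^j\,d\tilde N^j.
\]
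If we stop when $\sup_j\qv{N^j}$ first exceeds $k$, the right-hand side has expected quadratic variation at most $16k^2/m$, by orthogonality and Doob's inequality. As $L^*<\infty$, we deduce that $\|\tilde N_\infty\|_m^2\to L^x_\infty-L^x_t$ in probability. Thus $c_j=N^j_t$ attains the claimed value.

For general $c_j$, put $\gamma_j=N^j_t-c_j$. The local martingale $(m\|\gamma\|_m)^{-1}\sum_{j\le m}\gamma_j\tilde N^j$, taken to be zero if $\|\gamma\|_m=0$, has quadratic variation at most $L^*/m$. Its final value $\varepsilon_m$ therefore tends to zero in probability. Finally,
\[
\|N_\infty-c\|_m^2=\|\tilde N_\infty\|_m^2+2\varepsilon_m\|\gamma\|_m+\|\gamma\|_m^2\ge\|\tilde N_\infty\|_m^2-\varepsilon_m^2,
\]
which proves minimality. The last assertion follows since $L^x_\infty=\lim_jL^{x_j}_\infty$.
\end{proof}

\begin{corollary}\label{C:semi}
Let $X$ and $X'$ be continuous semimartingales as above whose occupation measures $\int_0^\infty\mathbf 1_{\{X\in\cdot\}}d\qv X$ and $\int_0^\infty\mathbf 1_{\{X'\in\cdot\}}d\qv{X'}$ agree almost surely. Then $L^x_t(X)=L^x_t(X')$ for all $x$ and $t$, and $X=X'$ on the support of $d\qv X$.
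\end{corollary}

\begin{proof}
The final local times agree at all levels by right-continuity. The finite measure $\int_0^\infty\mathbf 1_{\{X\in\cdot\}}|dB|$ gives mass $O(r)$ to $(x,x+r]$ for Lebesgue almost every $x$. By Fubini's theorem, for almost every $x$ condition \eqref{eq:drift} holds with $x_j=x+2^{-j}$, for both $X$ and $X'$. Proposition~\ref{P:LT} shows that the local time processes agree at these levels, and hence at all levels. Integrating against $1$ and $x$ gives $\qv X=\qv{X'}$ and $\int X\,d\qv X=\int X'\,d\qv X$. The last claim follows by continuity.
\end{proof}

\subsection{Which levels are needed}\label{S:levels}

Proposition~\ref{P:LT} uses a convergent sequence of levels. We now show that this is unavoidable.

\begin{theorem}\label{T:levels}
For a set $\Lambda\subseteq\R$, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item on every filtered probability space, every convergent continuous local martingale is determined by $M_0$, $M_\infty$, and $(L^x_\infty)_{x\in\Lambda}$;
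\item the set of accumulation points of $\Lambda$ is unbounded above and below.
\end{enumerate}
\end{theorem}

To prove that (ii) is necessary we build $M$ and $M'$ in phases, as integrals of bounded predictable processes against one Brownian motion. A process {\em runs} if its integrand is one and {\em rests} if it is zero. The following lemma lets us correct the local time at one level by an arbitrary amount, at arbitrarily small risk, without affecting any distant level.

\begin{lemma}\label{L:repair}
Let $p\in(0,1)$, let $O$ be an open interval containing $x$, and suppose the construction has reached a stopping time at which $M=M'=x$. Then it can be continued by finitely many phases of finite duration so that:
\begin{enumerate}[label={\rm(\alph*)}]
\item in each phase either $M$ and $M'$ coincide or both stay in $O$, and both end in $O$;
\item with conditional probability at least $1-p$, at the end $M=M'$ and $L^x(M)=L^x(M')$.
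\end{enumerate}
\end{lemma}

\begin{proof}
By translation and scaling, assume $x=0$ and $O=(-2,2)$. Restart the clock, let $\Delta=L^0(M)-L^0(M')$ be the difference of the total local times accumulated so far, and let $Q=\int\sgn(M')dM'-\int\sgn(M)dM$. Tanaka's formula gives
\begin{equation}\label{eq:Delta}
\Delta=\Delta_0+|M|-|M'|+Q.
\end{equation}
We use parameters $0<\varepsilon<\eta<1/64$. They depend only on $p$ and an integer bound for $|\Delta_0|$, so they can be chosen measurably. We first fix $\eta$ small and then $\varepsilon$. The procedure stops as soon as it fails.

{\em Stage 1.} This stage consists of cycles that begin with $M=M'=0$. In each cycle, $M$ first rests and $M'$ runs until $|M'|=\varepsilon$; let $\theta_0=-M'$ at that moment. Then $M$ runs, and we set
\[
M'=M-\theta(1-|M|),\qquad\theta=\theta_0e^{\ell},
\]
where $\ell$ is the local time of $M$ at zero in the current cycle. The process $\theta(1-|M|)$ is a martingale of the type introduced by \citet{AY:79}, and Tanaka's formula gives $dM'=(1+\theta\sgn M)dM$. If $|\theta|$ reaches $\eta$ before $|M|$ reaches one, we fail. Otherwise $M=M'=\pm1$, and the cycle ends with both processes running together back to zero. Whenever they differ, both lie in $[-1,1]$ and $|M-M'|\le\eta$.

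The local time of Brownian motion at zero, at its exit from $(-1,1)$, is standard exponential. Hence a cycle fails with probability $\varepsilon/\eta$. We allow at most $m=\lfloor p\eta/(4\varepsilon)\rfloor$ cycles, so the total risk of this kind is at most $p/4$.

Next we bound $\qv Q$ from below. When $0<M\sgn\theta<|\theta|/2$, the two processes have opposite signs, and then $d\qv Q\ge dt$. Let $k=\lfloor\log(\eta/\varepsilon)\rfloor$. For $j=0,\ldots,k-1$, let $E_j$ be the event that $\ell$ reaches $j+1$ in a given cycle and that, while $\ell\in[j,j+1]$, the process $M\sgn\theta$ spends time at least $\varepsilon e^j/4$ in $(0,\varepsilon e^j/2)$.

The time a Brownian motion spends in $(0,s)$ before its local time at zero reaches one is asymptotic to $s$ as $s\downarrow0$, almost surely. By the strong Markov property, if $\eta$ is small enough we therefore have $e^{-j}/3\le\P(E_j)\le e^{-j}$ for all these $j$. A full cycle increases $\qv Q$ by at least $\zeta=\frac\varepsilon4\sum_{j<k}e^j\mathbf 1_{E_j}$, and
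\[
\E[\zeta]\ge\frac{\varepsilon k}{12},\qquad
\E[\zeta^2]\le\frac{\varepsilon^2}4\sum_{j<k}e^{2j}\P(E_j)\le\varepsilon\eta.
\]
The sum of $m$ independent copies of $\zeta$ thus has variance at most one, while its mean tends to infinity as $\varepsilon\downarrow0$. Now $Q$ is a time-changed Brownian motion. For $\varepsilon$ small enough, the probability that $m$ cycles are completed without $Q$ hitting $-\Delta_0$ is therefore at most $p/4$. In that case we fail. Otherwise Stage~1 ends when $Q$ hits $-\Delta_0$. At that time both processes are in $[-1,1]$, $|M-M'|\le\eta$, and $|\Delta|\le\eta$ by \eqref{eq:Delta}.

{\em Stage 2.} Let $M$ rest and $M'$ run until they meet. We fail if $|M-M'|$ reaches $\sqrt\eta$ first, which has probability at most $\sqrt\eta$. By Tanaka's formula, the local time gained by $M'$ at zero has mean at most $2\eta$. We also fail if it exceeds $\sqrt\eta$, which has probability at most $2\sqrt\eta$. Otherwise $|\Delta|\le2\sqrt\eta$, and both processes run together to zero.

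{\em Stage 3.} Let $z$ be the current value of $\Delta$, and put $l=|z|^{1/2}\le1/2$. Let $M$ run, with $M'=(1+l\sgn z)M$, until the local time of $M$ at zero has increased by $l$. We fail if $|M|$ reaches one first, which has probability at most $l$. Otherwise the local time of $M'$ at zero has increased by $l+z$, so we end with $M=M'=0$ and $\Delta=0$.

Property (a) holds by construction. The total probability of failure is at most $p/2+3\sqrt\eta+(2\sqrt\eta)^{1/2}$, which is less than $p$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:levels}]
(ii) $\Rightarrow$ (i): Suppose $M$ and $M'$ have the same data. By Proposition~\ref{P:LT}, applied to $-M$ and $-M'$ if necessary, their local time processes agree at every accumulation point of $\Lambda$. Let $x<y$ be two such points and put $f(z)=(z-x)^+-(z-y)^+$. By Tanaka's formula, $f(M)-f(M')$ is a local martingale. It is bounded and vanishes at infinity, so it is zero. Letting $x\to-\infty$ and $y\to\infty$ gives $M=M'$.

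(i) $\Rightarrow$ (ii): Suppose (ii) fails. By symmetry we may assume that $\Lambda$ has no accumulation point in $[a,\infty)$ for some $a$. Start both processes at $a+2$, and let $M$ rest while $M'$ runs until it has moved by one. This ensures $M\ne M'$. Call a level in $\Lambda$ {\em faulty} if the two accumulated local times at that level differ. We proceed in rounds. At the start of each round both processes are above $a$, and the faulty levels form a finite subset of $(a,\infty)$.

A round begins by letting the larger process run, while the smaller one rests, until they meet. They stay in a bounded subset of $(a,\infty)$ during this phase, so the number $N$ of faulty levels is still finite. Now treat these levels in turn. Both processes run together to the level in question, and we apply Lemma~\ref{L:repair} with $p=1/(2N)$ and an interval $O\subset(a,\infty)$ containing no other point of $\Lambda$. By property (a), this creates no new faulty level. If one of these applications fails, we start a new round.

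Each round succeeds with conditional probability at least $1/2$. Almost surely some round succeeds, and then we stop both processes. They have the same initial value, the same final value, and the same final local times on $\Lambda$.
\end{proof}

\begin{remark}
Adding the global maximum and minimum to the data in {\rm(i)} does not change the theorem. At the end of the construction, let the two processes run together until they have passed all earlier extremes of both.
\end{remark}

\section{Unbounded jumps}\label{S:jumps}

Without a bound on the jumps, no family of functionals $U^\varphi$, finite or infinite, determines all local martingales. This already happens in discrete time.

\begin{proposition}\label{P:jumps}
There are two distinct discrete time local martingales $M$ and $M'$ that start at zero, are eventually equal to zero, and almost surely make each step $x\to y$ with $x\ne y$ the same number of times. In particular, they have the same maximum, the same minimum, and the same value of $U^\varphi_\infty$ for every $\varphi$.
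\end{proposition}

\begin{proof}
Only one process moves at a time. A process at $x$ {\em aims} at $y\ne x$ with risk $p$ by moving to $y$ with probability $1-p$, and to $x-(1-p)(y-x)/p$ otherwise. Such steps have conditional mean zero and predictably bounded size, so they produce a local martingale. A process {\em returns} by aiming at zero with risk $1/2$ until it is there.

First let $M$ step to $\pm1$ and return, and record this loop as a debt of $M'$. We then proceed in rounds. Between rounds both processes are at zero, and the steps made or owed by $M$ are the same, with multiplicity, as those made or owed by $M'$.

Suppose the outstanding debts contain $N$ steps in total. In the next round the processes trace the loops they owe, one after another, aiming at each successive point with risk $1/(2N)$. A loop that is traced correctly is cancelled. At the first miss the moving process returns, the loop it has actually made becomes a new debt of the other process, and the round ends. Each round is free of misses with conditional probability at least $1/2$. Hence all debts are paid after finitely many rounds, and we then stop both processes.
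\end{proof}

By Larsson's theorem, such an example cannot consist of nonnegative processes. Thus either a lower bound on the process or a bound on its jumps makes recovery from finitely many final values possible, while in the absence of both, even the unordered list of all steps is not enough.

\end{document}
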